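\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{\sc Theorem}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mis}{\widetilde{\mathfrak M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the vanishing discount trichotomy]{A short proof of the trichotomy in the non-monotone vanishing discount problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini, Ni, Yan and Zavidovique proved that, as $\lambda\to0^+$, solutions of $G(x,D_xu,\lambda u)=c_0$ on a closed manifold can only approach one particular critical solution or tend uniformly to $\pm\infty$. Their Hamiltonian is increasing in $u$ only on average with respect to Mather measures. We give a short proof of this theorem that uses neither calibrated curves nor occupation measures. One application of the Hahn--Banach theorem produces a test function, and the definition of viscosity supersolution then identifies the limit. The same test function shows that a converging family of solutions always exists. It also yields their existence and divergence theorems for the linear case, without any assumption on the Aubry set.
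\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold. The subject of this note is the limit $\lambda\to0^+$ of the viscosity solutions of
\begin{equation}\label{E}\tag{E$_\lambda$}
G\big(x,D_xu,\lambda u(x)\big)=c_0\qquad\text{in $M$},
\end{equation}
where $G\in C(T^*M\times\R)$ and $c_0$ is the critical value of $H:=G(\cdot,\cdot,0)$. Solutions and subsolutions of the limit equation (E$_0$) are called \emph{critical}. Let
\[
L_G(x,v,u):=\sup_{p\in T_x^*M}\big(p(v)-G(x,p,u)\big),\qquad L:=L_G(\cdot,\cdot,0),
\]
and let $\Mis$ be the set of Mather measures of $L$, see Section \ref{sec mather}. We work under the hypotheses of Davini, Ni, Yan and Zavidovique \cite[Section 2]{DNYZ}, and keep their labels.
\begin{itemize}
\item[\textbf{(G1)}] $G$ is $K$-Lipschitz in $u$, with $K>0$ independent of $(x,p)$.
\item[\textbf{(G2)}] $G$ is convex in $p$.
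\item[\textbf{(G3)}] $G$ is superlinear in $p$.
\item[\textbf{(L4)}] The derivative $b:=-\frac{\partial L_G}{\partial u}(\cdot,\cdot,0)$ exists and, uniformly on compact subsets of $TM$,
\[
L_G(x,v,u)=L(x,v)-b(x,v)\,u+o(u)\qquad\text{as $u\to0$}.
\]
\item[\textbf{(L5)}] $\int_{TM}b\,d\tilde\mu>0$ for every $\tilde\mu\in\Mis$.
\end{itemize}
The function $b$ may change sign, so \eqref{E} need not have a comparison principle and may have many solutions. The main theorem of \cite{DNYZ} nevertheless describes the asymptotic behavior of all of them. Our purpose is to give it a simpler proof.

\subsection*{History of the problem}
The discounted equation $\lambda u+H(x,D_xu)=c_0$ goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Gomes \cite{Gomes} found constraints on the limits of its solutions in terms of Mather measures, and Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved convergence. Degenerate discount factors were treated in \cite{Z}. Condition (L5) comes from \cite{CFZZ}, where $G$ is non-decreasing in $u$, and monotonicity was removed in \cite{DNYZ}.

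The proof in \cite{DNYZ}, the only one we know of in this generality, extends the method of \cite{DFIZ}. It takes backward calibrated curves of the solutions and bounds their speed. It then estimates the long-time averages of $b$ along them, deduces that certain exponential weights are integrable, shows that the weighted occupation measures accumulate on $\Mis$, and ends with a weighted integration by parts.

Recently Ni and Zavidovique \cite{NZ} gave a shorter argument for Hamiltonians increasing in $u$, in which calibrated curves are stopped at suitable times and ordinary time averages replace the weights. Its last step multiplies a pointwise inequality by $b$ and uses $b\ge0$, so it does not cover the present setting. Another approach \cite{IMT,DI} uses convex duality in place of curves to construct, for each $\lambda$, measures representing the solution, and then passes to the limit in these measures.

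\subsection*{Presentation of the results}
Let $\cS$ be the set of critical subsolutions $w$ such that
\begin{equation}\label{S}\tag{S}
\int_{TM}b(x,v)\,w(x)\,d\tilde\mu(x,v)\le0\qquad\text{for every $\tilde\mu\in\Mis$}.
\end{equation}

\begin{maintheorem}\label{main}
Assume {\rm(G1--3), (L4), (L5)}. Then $\cS$ has a largest element $u_0$, and $u_0$ is a critical solution. There are functions $\psi:(0,1)\to[-\infty,+\infty)$, $\varphi:(0,1)\to(-\infty,+\infty]$ and $\theta:(0,1)\to\R$, tending respectively to $-\infty$, $+\infty$ and $0$ as $\lambda\to0^+$, such that for each $\lambda\in(0,1)$ every solution $u$ of \eqref{E} satisfies one of the following:
\begin{itemize}
\item[\rm(i)] $u\le\psi(\lambda)$;
\item[\rm(ii)] $u\ge\varphi(\lambda)$;
\item[\rm(iii)] $\|u-u_0\|_\infty\le\theta(\lambda)$.
\end{itemize}
Moreover, for all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{E} satisfying {\rm(iii)}.
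\end{maintheorem}

This is Theorem 1 of \cite{DNYZ}, together with the description of $u_0$ in Theorem 2.2 there. The last assertion is an addition, since \cite{DNYZ} proves existence only in the linear case.

Here is the idea, with $c_0=0$. Suppose that a critical subsolution $w$ satisfies \eqref{S} with strict inequalities. Mather measures are defined by linear constraints: they annihilate exact forms and satisfy $\int L\,d\tilde\mu\le0$. The Hahn--Banach theorem gives Lagrange multipliers for these constraints, namely $\chi\in C^1(M)$ and $A\ge0$ with
\[
b(x,v)\,w(x)+D_x\chi(v)<A\,L(x,v)
\]
on a large compact set. Up to smoothing, $(1-\lambda A)w+\lambda\chi$ is then a strict subsolution of \eqref{E}. Using it as a test function shows that $w$ cannot touch a limit of solutions from below, and this determines the limit. The pointwise sign of $b$ plays no role. These steps, Lemma \ref{separation} and Proposition \ref{test}, replace the whole dynamical part of the original proof \cite[2.9--2.14]{DNYZ}.

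The same strict subsolutions settle the linear case.

\begin{maintheorem}\label{linear}
Let $G(x,p,u)=a(x)u+H(x,p)$, where $H\in C(T^*M)$ is convex and superlinear in $p$, and $a\in C(M)$ satisfies $\int_{TM}a(x)\,d\tilde\mu>0$ for every $\tilde\mu\in\Mis$. For all small $\lambda>0$:
\begin{itemize}
\item[\rm(a)] the solution $u_\lambda$ of Theorem \ref{main} is the largest subsolution of \eqref{E};
\item[\rm(b)] every other solution $u$ satisfies $u\le\psi(\lambda)$;
\item[\rm(c)] if $a$ takes a negative value, then another solution exists.
\end{itemize}
\end{maintheorem}

This contains Theorems 2--4 of \cite{DNYZ}. There, (b) requires in addition $a>0$ on the Aubry set, and (c) requires $a\ge0$ near that set.

Several ingredients have precedents. Adding a small corrector to a test function is Evans's perturbed test function method \cite{Evans}, and two-term subsolutions are used in \cite{CGMQ} to study the limit of $\lambda u_\lambda$ in control problems. Lemma \ref{separation} is a Farkas-type form of the familiar duality between closed measures and subsolutions, cf.\ \cite{Gomes,IMT}. Equivalences between conditions like (L5) and the existence of a strict subsolution appear in \cite{NY} for separated Hamiltonians, and in \cite{JYZ2} for Tonelli Hamiltonians with $a\ge0$. What we add is that such subsolutions can be placed near any $w$ satisfying \eqref{S} strictly, and that this alone proves the selection theorem. The remaining steps towards the trichotomy are close to those of \cite{DNYZ}, and we prove them again in full.

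\section{Preliminaries}

\subsection{Notation}
Replacing $G$ by $G-c_0$ changes neither $b$ nor $\Mis$, so \emph{we assume from now on that $c_0=0$}. We write $|\cdot|$ for the Riemannian norm of vectors and covectors. Convergence of functions on $M$ is always uniform.

By convexity and the compactness of $M$, the superlinearity of $H$ is uniform in $x$. We fix $\kappa\ge K$ such that $H(x,p)\ge|p|-\kappa$. Then
\begin{equation}\label{coercive}
G(x,p,u)\ge|p|-\kappa(1+|u|).
\end{equation}
The Lagrangian $L_G$ is continuous, $K$-Lipschitz in $u$, and superlinear in $v$ uniformly in $x$, and
\begin{equation}\label{fenchel}
G(x,p,u)=\max_{v\in T_xM}\big(p(v)-L_G(x,v,u)\big).
\end{equation}
By (L4), $b$ is a locally uniform limit of difference quotients of $L_G$. Hence it is continuous and $|b|\le K$.

\subsection{Viscosity solutions}
Subsolutions and supersolutions are continuous and understood in the viscosity sense. In particular, $u$ is a supersolution of \eqref{E} if $G(y,D_y\phi,\lambda u(y))\ge0$ whenever $\phi\in C^1(M)$ and $u-\phi$ has a local minimum at $y$. We use four classical facts, valid for $\lambda\ge0$.
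\begin{itemize}
\item[\textbf{(V1)}] A function $u$ is a subsolution of \eqref{E} if and only if it is Lipschitz and satisfies $G(x,D_xu,\lambda u(x))\le0$ almost everywhere.
\item[\textbf{(V2)}] For such a $u$ and any $\eps>0$, there is $z\in C^1(M)$ with $\|z-u\|_\infty\le\eps$ and $G(x,D_xz,\lambda u(x))\le\eps$ on $M$.
\item[\textbf{(V3)}] If $u_n$ is a subsolution (resp.\ solution) of (E$_{\lambda_n}$), $\lambda_n\to\lambda$ and $u_n\to u$, then $u$ is a subsolution (resp.\ solution) of \eqref{E}.
\item[\textbf{(V4)}] The supremum of a nonempty, equi-bounded and equi-Lipschitz family of subsolutions is a subsolution. If a subsolution $u$ fails the supersolution test at $y$, then for any $\eps>0$ and any neighborhood $U$ of $y$ there is a subsolution $\tilde u\ne u$ with $u\le\tilde u\le u+\eps$ and $\tilde u=u$ outside $U$.
\end{itemize}
For (V1) and (V3) see \cite{Barles,Fathi}, and for (V2) see \cite[Theorem 8.5]{FM}. In (V1) and (V2) these results are applied to the convex coercive Hamiltonian $(x,p)\mapsto G(x,p,\lambda u(x))$. Fact (V4) consists of the two steps of Perron's method \cite{Ishii}: near $y$ one takes $\tilde u=\max\{u,\phi+\eta\}$, where $\phi$ violates the test and touches $u$ from below only at $y$, and $\eta>0$ is small. None of these facts requires monotonicity in $u$, and (V4) is needed only for the existence statements.

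\subsection{Mather measures}\label{sec mather}
The critical value $c_0$ is the least $c$ for which $H(x,D_xu)=c$ has a subsolution. A Borel probability measure $\tilde\mu$ on $TM$ is \emph{closed} if $\int|v|\,d\tilde\mu<\infty$ and $\int D_x\chi(v)\,d\tilde\mu=0$ for all $\chi\in C^1(M)$. It is classical that
\begin{equation}\label{mather}
\min_{\tilde\mu\text{ closed}}\int_{TM}L\,d\tilde\mu=-c_0=0,
\end{equation}
and that the minimizers form a weakly compact set $\Mis$; see \cite{DFIZ} and the appendices of its arXiv version. They are the \emph{Mather measures}. We need nothing else from Aubry--Mather theory.

\begin{remark}
The introduction of \cite{DNYZ} states the regularity hypothesis as (G4), which is the expansion in (L4) written for $G$. This formulation is covered too: if (G1--4) hold and the derivative $b$ appearing in (L5) exists on $TM$, then (L4) holds. Indeed, let $(x_n,v_n,r_n)\to(x,v,0)$ with $r_n\neq0$, and let $p_n$, $q_n$ attain the suprema defining $L_G(x_n,v_n,r_n)$, $L(x_n,v_n)$. Then
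\[
G(x_n,p_n,r_n)-H(x_n,p_n)\le L(x_n,v_n)-L_G(x_n,v_n,r_n)\le G(x_n,q_n,r_n)-H(x_n,q_n).
\]
The sequences $p_n,q_n$ are bounded. If $p$ is a limit point of either, then $r\mapsto L_G(x,v,r)+G(x,p,r)$ attains its minimum $p(v)$ at $r=0$, so $\partial_uG(x,p,0)=b(x,v)$. By (G4), the middle term divided by $r_n$ therefore tends to $b(x,v)$, which gives (L4).
\end{remark}

\section{Convergence and divergence in the general case}

In this section we assume (G1--3), (L4) and (L5). Theorem \ref{main} will follow from the next two statements.

\begin{theorem}\label{selection}
Let $\lambda_n\to0^+$ and let $u_n$ be equi-bounded solutions of {\rm(E$_{\lambda_n}$)}. Then $\cS$ has a largest element $u_0$, which is a critical solution, and $u_n\to u_0$.
\end{theorem}

\begin{theorem}\label{existence}
For some $\lambda_0>0$ there is an equi-bounded family $(u_\lambda)_{\lambda\in(0,\lambda_0)}$ of solutions of \eqref{E}.
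\end{theorem}

We begin with two simple properties of subsolutions. The first is a variant of the Harnack-type inequality of \cite{DNYZ}. The second is the known easy half of the selection principle, cf.\ \cite{Gomes,DFIZ,DNYZ}.

\begin{lemma}\label{harnack}
Let $Q:=e^{\kappa\diam M}$. If $\lambda\in[0,1)$ and $u$ is a subsolution of \eqref{E}, then
\[
|D_xu|\le\kappa\big(1+\lambda|u(x)|\big)\ \text{ a.e.,}\qquad 1+\|u\|_\infty\le Q\big(1+\min_M|u|\big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from (V1) and \eqref{coercive}. It implies that $\log(1+|u|)$ is $\kappa$-Lipschitz, which gives the second.
\end{proof}

\begin{lemma}\label{constraint}
If $u_n$ is a subsolution of {\rm(E$_{\lambda_n}$)}, $\lambda_n\to0^+$ and $u_n\to u$, then $u\in\cS$.
\end{lemma}

\begin{proof}
By (V3), $u$ is a critical subsolution. Let $\tilde\mu\in\Mis$. By (V2) and \eqref{fenchel}, for each $n$ and $\eps>0$ there is $z\in C^1(M)$ with $D_xz(v)\le L_G(x,v,\lambda_nu_n(x))+\eps$ on $TM$. Integrate and let $\eps\to0$. Since $\tilde\mu$ is closed and $\int L\,d\tilde\mu=0$, we get
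\[
\int_{TM}\frac{L(x,v)-L_G(x,v,\lambda_nu_n(x))}{\lambda_n}\,d\tilde\mu\le0.
\]
The integrand is bounded in absolute value by $K\sup_n\|u_n\|_\infty$ and tends pointwise to $b(x,v)u(x)$. Dominated convergence gives \eqref{S}.
\end{proof}

We now construct the test functions.

\begin{lemma}\label{separation}
Let $B\subset TM$ be compact, and let $g$ be a bounded continuous function on $TM$ with $\int g\,d\tilde\mu<0$ for every $\tilde\mu\in\Mis$. Then there are $A\ge0$ and $\chi\in C^1(M)$ such that
\[
g(x,v)+D_x\chi(v)<A\,L(x,v)\qquad\text{on $B$}.
\]
\end{lemma}

\begin{proof}
Otherwise, the convex subset of $C(B)$ formed by the functions $AL-D\chi-g$ is disjoint from the open convex cone of strictly positive functions. By the Hahn--Banach theorem, some nonzero continuous linear functional is nonnegative on the cone and nonpositive on the convex set. After normalization it is a probability measure $\tilde\mu$ on $B$, and
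\[
A\int L\,d\tilde\mu-\int D_x\chi(v)\,d\tilde\mu\le\int g\,d\tilde\mu\qquad\text{for all $A\ge0$, $\chi\in C^1(M)$}.
\]
Replacing $\chi$ by $t\chi$ with $t\to\pm\infty$ shows that $\tilde\mu$ is closed. Letting $A\to+\infty$ gives $\int L\,d\tilde\mu\le0$, so $\tilde\mu\in\Mis$ by \eqref{mather}. Taking $A=0$ and $\chi=0$ gives $\int g\,d\tilde\mu\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{test}
Let $w$ be a critical subsolution with $\int bw\,d\tilde\mu<0$ for every $\tilde\mu\in\Mis$. Then there are $\delta>0$ and functions $w_\lambda\in C^1(M)$, with $w_\lambda\to w$ as $\lambda\to0^+$, such that for all small $\lambda>0$
\begin{equation}\label{strict}
G(x,D_xw_\lambda,\lambda r)<0\qquad\text{whenever $x\in M$ and $|r-w(x)|\le\delta$}.
\end{equation}
In particular, $G(x,D_xw_\lambda,\lambda w_\lambda(x))<0$ on $M$ for all small $\lambda>0$.
\end{proposition}

\begin{proof}
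Apply Lemma \ref{separation} to $g=bw$ and the compact set
\[
B:=\{(x,v)\in TM: L(x,v)\le(\kappa+1)|v|+1\}.
\]
By compactness, there is $\delta>0$ such that
\[
D_x\chi(v)\le A\,L(x,v)-b(x,v)\,r-\delta\qquad\text{if $(x,v)\in B$ and $|r-w(x)|\le\delta$}.
\]
By (V2), choose $z_\lambda\in C^1(M)$ with $\|z_\lambda-w\|_\infty\le\lambda^2$ and $H(x,D_xz_\lambda)\le\lambda^2$. Then $D_xz_\lambda(v)\le L(x,v)+\lambda^2$ and $|D_xz_\lambda|\le\kappa+\lambda^2$. Set
\[
w_\lambda:=(1-\lambda A)\,z_\lambda+\lambda\chi .
\]
Clearly $w_\lambda\to w$. Take $\lambda$ so small that $\lambda A\le1$, $|Dw_\lambda|\le\kappa+1$ and $\lambda K(\|w\|_\infty+\delta)\le1$, and let $|r-w(x)|\le\delta$. If $(x,v)\notin B$, then
\[
D_xw_\lambda(v)\le(\kappa+1)|v|<L(x,v)-1\le L_G(x,v,\lambda r).
\]
If $(x,v)\in B$, then
\begin{align*}
D_xw_\lambda(v)&\le(1-\lambda A)\big(L(x,v)+\lambda^2\big)+\lambda\big(A\,L(x,v)-b(x,v)\,r-\delta\big)\\
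&\le L(x,v)-b(x,v)\,\lambda r-\lambda\delta+\lambda^2\\
&=L_G(x,v,\lambda r)-\lambda\delta+o(\lambda),
\end{align*}
where $o(\lambda)$ is uniform in $(x,v)\in B$ and $r$, by (L4). So for small $\lambda$ we have $D_xw_\lambda(v)<L_G(x,v,\lambda r)$ in both cases. Since the maximum in \eqref{fenchel} is attained, \eqref{strict} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
The $u_n$ are equi-Lipschitz by Lemma \ref{harnack}. Each of their accumulation points $u$ is a critical solution by (V3), and lies in $\cS$ by Lemma \ref{constraint}. By the Arzel\`a--Ascoli theorem, it suffices to show that $u$ is the largest element of $\cS$. We may assume that $u_n\to u$.

Suppose that $m:=\max_M(z-u)>0$ for some $z\in\cS$, and set $w:=z-m$. Then $\min_M(u-w)=0$ and, by (L5),
\[
\int bw\,d\tilde\mu\le-m\int b\,d\tilde\mu<0\qquad\text{for every $\tilde\mu\in\Mis$}.
\]
Take $w_\lambda$ from Proposition \ref{test}, and let $x_n$ be a minimum point of $u_n-w_{\lambda_n}$. Since $u_n$ is a supersolution,
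\[
G\big(x_n,D_{x_n}w_{\lambda_n},\lambda_nu_n(x_n)\big)\ge0 .
\]
The minimum value of $u_n-w_{\lambda_n}$ tends to $\min_M(u-w)=0$, so $u_n(x_n)-w(x_n)\to0$. For large $n$ this contradicts \eqref{strict} with $r=u_n(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By (L5) and compactness, $\beta:=\min_{\tilde\mu\in\Mis}\int b\,d\tilde\mu>0$. Every $z\in\cS$ is $\kappa$-Lipschitz. If $\max z>0$, then for any $\tilde\mu\in\Mis$
\[
\beta\max z\le\int b\,(\max z-z)\,d\tilde\mu\le K\kappa\diam M .
\]
Hence there is a constant $R$ such that $z\le R-1$ for all $z\in\cS$.

Since $\beta>0$, subtracting a large constant from any critical subsolution gives a $w\in\cS$ to which Proposition \ref{test} applies. For small $\lambda$, the function $w_\lambda$ is a subsolution of \eqref{E} and $w-1\le w_\lambda\le R$. Let $u_\lambda$ be the supremum of all subsolutions $u$ of \eqref{E} with $w-1\le u\le R$. By Lemma \ref{harnack} and (V4), the $u_\lambda$ are equi-bounded and equi-Lipschitz subsolutions. Their accumulation points as $\lambda\to0^+$ lie in $\cS$ by Lemma \ref{constraint}, so $\max u_\lambda<R$ for small $\lambda$. Then $u_\lambda$ is a solution, for otherwise (V4) would give a larger subsolution still below $R$.
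\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{existence} and \ref{selection}, $\cS$ has a largest element $u_0$, which is a critical solution, and $u_\lambda\to u_0$. Let $\Sigma_\lambda$ be the set of solutions of \eqref{E}, put $\rho:=Q+\|u_0\|_\infty$, and define
\begin{align*}
\theta(\lambda)&:=\sup\big\{\|u-u_0\|_\infty: u\in\Sigma_\lambda,\ \|u\|_\infty\le\rho\big\}\in[0,2\rho],\\
\varphi(\lambda)=-\psi(\lambda)&:=\inf\big\{\min\nolimits_M|u|: u\in\Sigma_\lambda,\ \|u\|_\infty>\rho\big\}\in[0,+\infty],
\end{align*}
with $\sup\varnothing=0$ and $\inf\varnothing=+\infty$. A solution with $\|u\|_\infty\le\rho$ satisfies (iii), and this includes $u_\lambda$ for small $\lambda$. A solution with $\|u\|_\infty>\rho$ has no zero by Lemma \ref{harnack}. It therefore has constant sign, and satisfies (i) or (ii).

Theorem \ref{selection} gives $\theta(\lambda)\to0$. If $\varphi(\lambda)$ did not tend to $+\infty$, there would be $\lambda_n\to0^+$ and $u_n\in\Sigma_{\lambda_n}$ with $\|u_n\|_\infty>\rho$ and $\min_M|u_n|$ bounded. The $u_n$ would be equi-bounded by Lemma \ref{harnack}, and so would converge to $u_0$. This is impossible because $\|u_0\|_\infty<\rho$.
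\end{proof}

\section{The linear case}

We turn to Theorem \ref{linear}. Here $L_G(x,v,u)=L(x,v)-a(x)u$ and $b=a$, so Theorem \ref{main} applies. Write
\[
F_\lambda[u](x):=\lambda a(x)u(x)+H(x,D_xu).
\]
The feature of this case that we exploit is the convexity of $u\mapsto F_\lambda[u]$.

\subsection{The converging family}
A strict subsolution restores comparison for the supersolutions lying above it. This is a stationary counterpart of a semigroup result of \cite{NW} used in \cite{DNYZ}, and we prove it by the usual convex combination argument.

\begin{lemma}\label{comparison}
Let $\lambda\in(0,1)$, and let $w\in C^1(M)$ satisfy $F_\lambda[w]<0$ on $M$. If $u$ is a supersolution of \eqref{E} with $u>w$, then $z\le u$ for every subsolution $z$ of \eqref{E}.
\end{lemma}

\begin{proof}
Suppose that $s:=\max_M\frac{z-w}{u-w}>1$. By (V2), there are $z_\eps\in C^1(M)$ with $\|z_\eps-z\|_\infty\le\eps$ and $F_\lambda[z_\eps]\le(1+K)\eps$. For small $\eps$, define $t_\eps\in(0,1)$ by $1/t_\eps=\max_M\frac{z_\eps-w}{u-w}$, so that $t_\eps\to1/s$ as $\eps\to0$. The function $\phi:=(1-t_\eps)w+t_\eps z_\eps$ satisfies $\phi\le u$, with equality at some point $y$. The supersolution test and convexity give
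\[
0\le F_\lambda[\phi](y)\le(1-t_\eps)\max_MF_\lambda[w]+(1+K)\eps .
\]
The right-hand side is negative for small $\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}, {\rm(a)} and {\rm(b)}]
Proposition \ref{test}, applied to $w=u_0-1$, gives $C^1$ functions $w_\lambda\to u_0-1$ with $F_\lambda[w_\lambda]<0$. For small $\lambda$, every solution satisfying alternative (ii) or (iii) of Theorem \ref{main} lies strictly above $w_\lambda$. By Lemma \ref{comparison}, it is the largest subsolution. This applies to $u_\lambda$, so any other solution satisfies (i).
\end{proof}

\subsection{Diverging families}
When $a$ changes sign, a strict subsolution is known to force the existence of two solutions. This was proved in \cite{JYZ,NW} with the forward and backward Lax--Oleinik semigroups. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{linear}, {\rm(c)}]
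Let $a(x_0)<0$, fix a small $\lambda$, and let $w_\lambda<u_\lambda$ be as in the previous proof. Let $\cU$ be the set of subsolutions of \eqref{E}. Each $z\in\cU$ satisfies $z\le u_\lambda$. It also satisfies $\lambda az\le-\min H$ almost everywhere, hence everywhere. So $z(x_0)$ is bounded independently of $z$, and $\cU$ is compact in $C(M)$ by Lemma \ref{harnack} and (V3). By (V1), the minimum of two elements of $\cU$ is in $\cU$. Therefore a minimizer $z_*$ of $\int_Mz\,dx$ over $\cU$ is the least element of $\cU$.

Let $u$ maximize $\int_Mu\,dx$ over the nonempty compact set $\{u\in\cU:\min_M(u-z_*)=0\}$. Since $z_*\le w_\lambda<u_\lambda$, we have $u\ne u_\lambda$. We claim that $u$ is a solution.

Suppose that the supersolution test fails at $y$. Then there are $\phi\in C^1(M)$ with $\phi(y)=u(y)$ and a small closed ball $U$ centered at $y$ on which $F_\lambda[\phi]<0$. If $u=z_*$ at some point other than $y$, then (V4) lets us raise $u$ near $y$ while keeping that contact point, contrary to maximality. Hence $u(y)=z_*(y)$ and $u>z_*$ elsewhere. For small $t>0$, the function $\zeta:=(1-t)u+t\phi$ therefore satisfies
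\[
\zeta(y)=z_*(y),\qquad \zeta>z_*\ \text{ on }\partial U,\qquad F_\lambda[\zeta]\le t\max_UF_\lambda[\phi]<0\ \text{ a.e.\ in }U.
\]
For small $\eps>0$, the function equal to $\min\{z_*,\zeta-\eps\}$ in $U$ and to $z_*$ outside $U$ belongs to $\cU$, by (V1). It is smaller than $z_*$ at $y$, a contradiction.
\end{proof}

\end{document}
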